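\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The planar Burgers system with vorticity]{Vanishing viscosity and global entropy solutions for the two-dimensional Burgers system with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inviscid limit of the Burgers system in the plane, without assuming that the velocity is a gradient. For arbitrarily large bounded data of locally bounded variation, we show that the viscous solutions converge along subsequences and that every limit is a global entropy solution of the non-conservative inviscid system, in the sense of Vol'pert. In particular, each discontinuity moves with the mean of the normal velocities on its two sides. We also prove that the limit is continuous outside a set of codimension one.
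\end{abstract}

\maketitle

\section{Introduction}

Consider the Burgers system
\begin{equation}\label{inviscid}
\partial_tu+(u\cdot\nabla)u=f(t,x,u),\qquad u(0,x)=g(x),\qquad t>0,\quad x\in\R^d.
\end{equation}
Here $u(t,x)\in\R^d$ is the velocity of a medium without pressure and $f$ is a given force. In general the trajectories of the particles cross in finite time, however smooth the data, and the classical solution is lost. Next, consider the viscous approximation
\begin{equation}\label{viscous}
\partial_tu_\e+(u_\e\cdot\nabla)u_\e=\e\Delta u_\e+f(t,x,u_\e),\qquad u_\e(0,x)=g(x),
\end{equation}
where $\e\in(0,1)$. By the maximum principle, \eqref{viscous} has a global smooth solution, and one would like to continue the solution of \eqref{inviscid} beyond its singularities by letting $\e\downarrow0$.

If $g$ is a gradient and $f$ is the gradient of a function of $(t,x)$, this procedure is well understood. The field $u_\e$ remains a gradient, the Hopf--Cole transformation \cite{Hopf} makes the equation linear, and the limit is given by a variational formula. The adhesion model of cosmology and the theory of multi-dimensional Burgers turbulence are built on that formula. It is no longer available when the flow has vorticity. In their survey \cite[Sections 2.4.3 and 3.1.2]{BK}, Bec and Khanin observe that in this case almost nothing is known after the first crossing of trajectories, and they raise the problem of constructing non-potential solutions by vanishing viscosity.

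The same problem has a probabilistic form. If $f=0$, then $u_\e(t,x)$ is the initial value $Y_0$ in the forward-backward system
\[
dX_s=-Y_s\,ds+\sqrt{2\e}\,dW_s,\qquad X_0=x,\qquad Y_s=\mathbb{E}\left(g(X_t)\,\vert\,\mathcal{F}_s\right),
\]
where $W$ is a Brownian motion with filtration $\{\mathcal F_s\}$. Small noise limits of this kind are used to select equilibria in mean field games. They have been studied in \cite{DF} in dimension one, and in \cite{CD} for games with a potential.

\medskip

There are two difficulties. The first is the compactness of the family $\{u_\e\}$. In \cite{BB}, Bianchini and Bressan have obtained uniform bounds on the total variation for strictly hyperbolic systems with small data in one space dimension. In several dimensions such bounds fail for most systems \cite{Rauch}. They can fail even for the Keyfitz--Kranzer system, for which global weak solutions are known to exist \cite{ADL,DL}.

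The second difficulty is that \eqref{inviscid} is not in divergence form. Indeed, for $d=2$ and $f=0$ the system \eqref{viscous} has no local conservation laws at all \cite{KPS}. Strong convergence, even together with a bound on the variation, does not identify the limit of $(u_\e\cdot\nabla)u_\e$. To see this, let $\gamma:\R\to\R^2$ be a smooth path, equal to $u^\pm$ near $\pm\infty$, and let $u_k(x)=\gamma(kx_1)$. Then $(u_k\cdot\nabla)u_k$ concentrates on the line $\{x_1=0\}$ with density $\int\gamma_1\,d\gamma$. This vector depends on the path, and it may be different from zero even when $u^+=u^-$. We refer to \cite{Vol,DLM} for the theory of such non-conservative products.

The work closest to ours is \cite{LT}, where Liu and Tadmor have studied \eqref{viscous} in the plane through the eigenvalues of $\nabla u_\e$. For irrotational flows they have shown that the $L^1$ norm of the difference of the eigenvalues does not increase, and from this they have obtained a bound on the variation and the inviscid limit. In that case the second difficulty is absent, since $(u\cdot\nabla)u=\nabla|u|^2/2$. For flows with vorticity, Biryuk \cite{Bir} has estimated the derivatives of $u_\e$ by powers of $\e$. For general non-conservative systems, Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} have constructed viscous solutions converging to a given stable shock front, locally in time and for prepared data. We are not aware of any result in the literature which constructs solutions of \eqref{inviscid} with vorticity for general data and for all times.

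\medskip

In the present paper we carry out this construction for $d=2$. We assume that $g$ is bounded and has locally bounded variation, with no condition of smallness, symmetry or sign. We prove that $\{u_\e\}$ is relatively compact, and that every limit $u$ has locally bounded variation in $(t,x)$ and satisfies the identity between measures
\begin{equation}\label{intro-volpert}
D_tu+\bar u_1D_1u+\bar u_2D_2u=f(t,x,u)\,dt\,dx,
\end{equation}
where on the jump set $\bar u$ is the mean of the two traces. Moreover, no jump is expansive. Thus a front with unit normal $e$, pointing from the state $u^-$ to the state $u^+$, moves with normal speed $s$ given by
\[
s=\frac{u^++u^-}{2}\cdot e,\qquad\text{and}\qquad u^+\cdot e\le u^-\cdot e .
\]
This covers both shocks and vortex sheets, and no assumption is made on the way they interact. When $f=0$ we also obtain solutions for unbounded data in $BV(\R^2)$. Our convergence statements hold along subsequences, and we do not claim that the limit is unique.

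The proof has three parts. We start from compactness. By the Cayley--Hamilton theorem, $\nabla u_\e$ solves a conservative equation whose only nonlinear source is $(\det\nabla u_\e)I$. This gives $L^1$ bounds on the traceless part of $\nabla u_\e$, as in \cite{LT}. The source has a favorable sign wherever compression dominates strain, and this bounds the divergence as well.

The second part contains the main point. Although \eqref{viscous} has no comparison principle, each component $u_\e\cdot e$ can be compared with the solutions of the scalar Burgers equation in the variable $x\cdot e$. Those solutions are uniformly small as soon as their initial data are small in $L^1(\R)$. In the plane, the $W^{1,1}$ norm of a function controls the integral in one variable of its supremum in the other. Hence a viscous solution with small variation has small oscillation a little later, uniformly in $\e$.

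In the last part we rescale the viscous solutions around a point. Where the variation does not concentrate at the rate of a surface, the second part gives uniform convergence, and the product passes to the limit. At a typical jump point, the same planar barriers determine the speed of the front, with no information on its inner structure. The use of blow-ups follows De Lellis, Otto and Westdickenberg \cite{DOW}, and the passage from $L^1$ to uniform convergence of blow-ups has a precedent in the work of Silvestre \cite{Sil}. Both papers deal with scalar conservation laws, by different methods.

\section{Notations and preliminaries}

Throughout the paper $\Omega=(0,\infty)\times\R^2$, and its points are written $z=(t,x)$. The operators $\nabla$, $\dv$ and $\Delta$ act on $x$. Vectors and matrices carry the Euclidean norm, and $A:B$ is the scalar product of two matrices. We denote by $B_R$ the open disc of radius $R$ centered at the origin of $\R^2$, by $Q_R$ the square $[-R,R]^2$, and by $U_r(z)$ the open ball of $\R^3$ with center $z$ and radius $r$. Finally, $\HH^2$ is the two-dimensional Hausdorff measure in $\R^3$.

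\subsection{Functions of bounded variation}\label{ssBV}

We recall some results from \cite{AFP}. Let $u\in BV_\loc(\Omega;\R^2)$, with derivative $Du=(D_tu,D_1u,D_2u)$, and put $D_xu=(D_1u,D_2u)$. We define
\[
u^{z_0,r}(z):=u(z_0+rz).
\]
If $u^{z_0,r}$ converges in $L^1_\loc$ to a constant as $r\downarrow0$, we denote the constant by $\bar u(z_0)$. The set of the remaining points is denoted by $S_u$. The jump set $J_u\subset S_u$ consists of the points where $u^{z_0,r}$ converges in $L^1_\loc$ to a function of the form
\begin{equation}\label{step}
v(z)=u^+\ \text{ if }\ \nu\cdot z>0,\qquad v(z)=u^-\ \text{ if }\ \nu\cdot z<0,
\end{equation}
with $u^+\ne u^-$ and $\nu=(\nu_t,\nu_x)$ a unit vector. On $J_u$ we set $\bar u=(u^++u^-)/2$. The following facts are contained in \cite[Lemma 3.76 and Theorem 3.78]{AFP}.
\begin{enumerate}
\item[(B1)] We have $\HH^2(S_u\setminus J_u)=0$. The measure $|Du|$ vanishes on every Borel subset of $\Omega\setminus J_u$ which is $\sigma$-finite for $\HH^2$. In particular, $\bar u$ is defined $|Du|$-almost everywhere.
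\item[(B2)] On $J_u$ we have $Du=(u^+-u^-)\otimes\nu\,\HH^2$. Up to an $\HH^2$-null set, $J_u$ is covered by countably many $C^1$ surfaces $\Gamma_i$, and $\nu$ is normal to $\Gamma_i$ at $\HH^2$-almost every point of $J_u\cap\Gamma_i$.
\end{enumerate}
For a non-negative Radon measure $\mu$ on $\Omega$ we put
\[
\Theta(\mu,z):=\limsup_{r\downarrow0}r^{-2}\mu(U_r(z)).
\]
As a consequence of \cite[Theorem 2.56]{AFP}, we have the following.
\begin{enumerate}
\item[(B3)] The set $\{\Theta(\mu,\cdot)>0\}$ is $\sigma$-finite for $\HH^2$, and $\Theta(\mu,\cdot)$ is finite $\HH^2$-almost everywhere. If $E$ is a Borel set with $\mu(E)=0$, then $\Theta(\mu,\cdot)=0$ at $\HH^2$-almost every point of $E$.
\end{enumerate}

\subsection{The scalar Burgers equation}\label{ss1D}

Let $\delta>0$ and let $w_0:\R\to\R$ be bounded and Lipschitz continuous. We denote by $S^\delta_tw_0$ the bounded solution of
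\begin{equation}\label{scalar}
\partial_tw+w\,\partial_yw=\delta\,\partial_y^2w,\qquad w(0,y)=w_0(y).
\end{equation}
It is continuous for $t\ge0$, smooth for $t>0$, and lies between $\inf w_0$ and $\sup w_0$.

As $\delta\downarrow0$, this solution converges in $L^1_\loc([0,\infty)\times\R)$ to the entropy solution $S_tw_0$ of the inviscid equation. The latter is defined for all bounded data, and if uniformly bounded data converge in $L^1_\loc$, so do the corresponding entropy solutions. If $w_0=\alpha^\pm$ for $\pm y>0$, then $S_tw_0$ is a continuous rarefaction wave when $\alpha^-<\alpha^+$, and a single jump with speed $(\alpha^-+\alpha^+)/2$ when $\alpha^->\alpha^+$. For these results see \cite{Hopf,Kru}.

We also need two classical estimates, whose proof we include.

\begin{Lemma}\label{lem1D}
For all $t>0$ we have
\begin{equation}\label{slope}
\delta\,\partial_yS^\delta_tw_0\ge-\delta\Vert w_0'\Vert_\infty-\tfrac12\Vert w_0\Vert_\infty^2 .
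\end{equation}
Moreover, if $w_0=\alpha+h$, with $\alpha\in\R$ and $0\le h\in L^1(\R)$, then
\begin{equation}\label{smoothing}
S^\delta_tw_0\le\alpha+\left(2\Vert h\Vert_{L^1}/t\right)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
By mollification we can assume that $w_0$ is smooth, with bounded derivatives. Let $w$ solve \eqref{scalar}. The function $E=\delta\,\partial_yw-w^2/2$ satisfies $\partial_tE+w\,\partial_yE=\delta\,\partial^2_yE$. Thus $\delta\,\partial_yw\ge E\ge\inf E(0,\cdot)$, and \eqref{slope} follows.

The function $p=\partial_yw$ satisfies $\partial_tp+w\,\partial_yp+p^2=\delta\,\partial_y^2p$, so that $p\le1/t$. Moreover, $w(t,\cdot)-\alpha$ is non-negative and its integral is $\Vert h\Vert_{L^1}$. If it takes the value $m$ at $y$, it is at least $m-r/t$ at $y-r$, for every $r>0$. Hence $m^2t/2\le\Vert h\Vert_{L^1}$, which is \eqref{smoothing}.
\end{proof}

\section{Assumptions and main results}

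\subsection{Assumptions}\label{ssAss}
From now on $d=2$. We impose the following conditions on the data.

\begin{Hypothesis}\label{H1}
The initial velocity $g$ belongs to $L^\infty(\R^2;\R^2)\cap BV_\loc(\R^2;\R^2)$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
The force $f:[0,\infty)\times\R^2\times\R^2\to\R^2$ is smooth, its derivatives of every positive order are bounded, and for some $K\ge0$
\[
|f(t,x,0)|+|\nabla_xf(t,x,v)|+|\nabla_vf(t,x,v)|\le K,\qquad t\geq 0,\quad x,v\in\R^2 .
\]
\end{Hypothesis}

\begin{Remark}
Hypothesis \ref{H1} holds for smooth periodic fields and for the piecewise constant data of two-dimensional Riemann problems. Hypothesis \ref{H2} allows stirring forces which are not gradients, linear damping, and the Coriolis force $f=(v_2,-v_1)$.
\end{Remark}

We recall the classical theory of \eqref{viscous} for fixed $\e$ and bounded $g$ (see \cite{LSU} for the parabolic estimates involved). There is a unique solution $u_\e$ of the Duhamel formulation such that $u_\e$ and $\sqrt t\,\nabla u_\e$ are bounded on bounded time intervals. It is smooth for $t>0$, and $u_\e(t)\to g$ in $L^1_\loc$ as $t\downarrow0$. For $0<t\le T$ it satisfies
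\begin{equation}\label{classical}
\Vert u_\e(t)\Vert_\infty\le M_T:=(1+\Vert g\Vert_\infty)e^{KT},\qquad
\e\,\Vert\nabla u_\e(t)\Vert_\infty\le c_T\big(1+\sqrt{\e/t}\,\big),
\end{equation}
where $c_T$ depends only on $K$ and $M_T$. Indeed, the first bound is the maximum principle. As for the second, $u_\e(\e t,\e x)$ solves a system with unit viscosity. The contraction principle in the norm $\sup_t(\Vert u(t)\Vert_\infty+\sqrt t\,\Vert\nabla u(t)\Vert_\infty)$ applies to that system on an interval whose length depends only on $K$ and $M_T$, and it can be restarted at any time.

If $g$ is smooth with bounded derivatives, then $u_\e$ is smooth up to $t=0$. If $f=0$ and $g\in C_c^\infty$, then also $u_\e\in C([0,\infty);W^{1,1}(\R^2))$, since each component solves a linear heat equation with bounded drift.

\subsection{Main results}
The product in \eqref{inviscid} will be understood in the sense of Vol'pert \cite{Vol}.

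\begin{Definition}\label{def}
A function $u:[0,\infty)\times\R^2\to\R^2$ is an {\em entropy solution} of \eqref{inviscid} if the following hold.
\begin{enumerate}
\item[1.] $u\in C([0,\infty);L^1_\loc(\R^2))$ and $u(0)=g$.
\item[2.] $u\in L^\infty_\loc(\Omega)\cap BV_\loc(\Omega)$.
\item[3.] Identity \eqref{intro-volpert} holds as an equality of measures on $\Omega$.
\item[4.] $(u^+-u^-)\cdot\nu_x\le0$ at $\HH^2$-almost every point of $J_u$.
\end{enumerate}
\end{Definition}

By (B2), the restriction of \eqref{intro-volpert} to $J_u$ is the jump condition
\begin{equation}\label{RH}
\nu_t+\frac{u^++u^-}2\cdot\nu_x=0.
\end{equation}

\begin{Theorem}\label{teo1}
Assume Hypotheses \ref{H1} and \ref{H2}. Then every sequence $\e_k\to0$ has a subsequence along which $u_{\e_k}$ converges in $C([0,T];L^1(B_R))$, for all $T,R>0$. Every such limit $u$ is an entropy solution of \eqref{inviscid}, and
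\[
\sup_{t\in[0,T]}\Big(\Vert u(t)\Vert_\infty+|Du(t)|(B_R)\Big)<\infty,\qquad T,R>0 .
\]
\end{Theorem}

The convergence is much stronger outside a set of codimension one.

\begin{Theorem}\label{teo2}
Let $u_{\e_k}\to u$ as in Theorem \ref{teo1}. After passing to a further subsequence, there exists a Borel set $\Sigma$, with $S_u\subset\Sigma\subset\Omega$, which is $\sigma$-finite for $\HH^2$ and such that
\begin{equation}\label{uniform}
\lim_{r\downarrow0}\ \limsup_{k\to\infty}\ \sup_{U_r(z_0)}|u_{\e_k}-\bar u(z_0)|=0,\qquad z_0\in\Omega\setminus\Sigma .
\end{equation}
In particular, at every point of $\Omega\setminus\Sigma$ the sequence $u_{\e_k}$ converges to $\bar u$, and $\bar u$ is continuous.
\end{Theorem}

When there is no force and the total variation is finite, the initial velocity need not be bounded.

\begin{Theorem}\label{teo3}
Let $f=0$ and $g\in BV(\R^2;\R^2)$. Then \eqref{inviscid} has an entropy solution such that, for every $t>0$,
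\begin{equation}\label{global}
|Du(t)|(\R^2)\le4\,|Dg|(\R^2),\qquad\Vert u(t)\Vert_\infty\le\left(\frac{|Dg|(\R^2)}t\right)^{1/2}.
\end{equation}
\end{Theorem}

\begin{Remark}
Let $\zeta=D_1u_2-D_2u_1$ be the vorticity. Vol'pert's chain rule \cite[Theorem 3.96]{AFP} gives $D_i|u|^2=2\bar u\cdot D_iu$, so that \eqref{intro-volpert} can be written as
\[
D_tu+\tfrac12D_x|u|^2+(-\bar u_2,\bar u_1)\,\zeta=f .
\]
If $\zeta=0$, this is the usual conservative formulation. In general, for $f=0$, it implies $\partial_t\zeta+\dv(\bar u\,\zeta)=0$. Thus the circulation carried by a front travels with the mean of the velocities on its two sides.
\end{Remark}

\begin{Remark}
Definition \ref{def} alone does not determine the solution. For instance, the field equal to $x/|x|$ for $|x|<t/2$ and to zero elsewhere satisfies it with $f=0$ and $g=0$. This field violates \eqref{global} and is not a viscous limit.
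\end{Remark}

\section{A-priori bounds for the viscous problem}\label{secBV}

In this section $\e\in(0,1)$ is fixed. We write $u=u_\e$, we define $A=\nabla u$ by $A_{ij}=\partial_ju_i$, and we introduce the operator
\[
\LL\varphi:=\partial_t\varphi+\dv(\varphi\,u)-\e\Delta\varphi .
\]
If we differentiate \eqref{viscous}, we get
\[
\partial_tA+(u\cdot\nabla)A+A^2=\e\Delta A+G,\qquad G:=\nabla\big[f(t,x,u(t,x))\big],
\]
and $|G|\le K(1+|A|)$. Since $(\tr A)A-A^2=(\det A)I$ for $2\times2$ matrices, this means that
\begin{equation}\label{CH}
\LL A=(\det A)\,I+G .
\end{equation}
We use the coordinates
\[
A=\begin{pmatrix}a+p&q-\omega\\ q+\omega&a-p\end{pmatrix},\qquad b:=\sqrt{p^2+q^2},
\]
in which
\[
\tr A=2a,\qquad\det A=a^2+\omega^2-b^2,\qquad|A|^2=2(a^2+b^2+\omega^2),
\]
and we define
\[
\Psi(A):=2\max(b,-a)+|\omega| .
\]
Since $a+2\max(b,-a)\ge\max(|a|,b)$, we have
\begin{equation}\label{coercive}
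0\le\Psi(A)\le2|A|,\qquad|A|\le2\Psi(A)+\tr A .
\end{equation}
Thus $\Psi(\nabla u)$ controls $|\nabla u|$ up to a divergence.

\begin{Lemma}\label{lemPsi}
Assume that $g$ is smooth with bounded derivatives. There is an absolute constant $c$ such that, for every smooth $\psi\ge0$ with compact support in $[0,T]\times\R^2$ and every $t\le T$,
\begin{equation}\label{entropy}
\int_{\R^2}\psi\,\Psi(A)\,dx\,\Big|_0^t\le\int_0^t\!\!\int_{\R^2}\Big[\Psi(A)\big(\partial_t\psi+u\cdot\nabla\psi+\e\Delta\psi\big)+c\,\psi\,|G|\Big]\,dx\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
We fix a smooth convex function $h$, with $h=0$ on $(-\infty,0]$ and $h'=1$ on $[1,\infty)$. For $\kappa>0$ we put
\[
h_\kappa(y)=\kappa\,h(y/\kappa),\qquad b_\kappa=\sqrt{\kappa^2+b^2},\qquad\omega_\kappa=\sqrt{\kappa^2+\omega^2},
\]
and
\[
\Psi_\kappa(A):=2b_\kappa+2h_\kappa(-a-b_\kappa)+\omega_\kappa .
\]
The map $(a,\beta)\mapsto\beta+h_\kappa(-a-\beta)$ is convex, and it is non-decreasing in $\beta$. Hence $\Psi_\kappa$ is smooth and convex. Its gradient $\Psi_\kappa'$ is bounded by an absolute constant $c$, and $\Psi_\kappa\to\Psi$ uniformly as $\kappa\downarrow0$. By convexity and \eqref{CH},
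\[
\LL\Psi_\kappa(A)\le\big(\Psi_\kappa'(A):I\big)\det A+c\,|G|+\big(\Psi_\kappa(A)-\Psi_\kappa'(A):A\big)\dv u .
\]

Let $y=-a-b_\kappa$. We have $\Psi'_\kappa(A):I=-2h_\kappa'(y)\le0$, and this vanishes unless $-a>b$, in which case $\det A>0$. Therefore the first term on the right is non-positive. As for the last term,
\[
\Psi_\kappa(A)-\Psi'_\kappa(A):A=2\big(1-h'_\kappa(y)\big)\frac{\kappa^2}{b_\kappa}+2\big(h_\kappa(y)-y\,h_\kappa'(y)\big)+\frac{\kappa^2}{\omega_\kappa},
\]
which is at most $5\kappa$ in absolute value. It follows that $\LL\Psi_\kappa(A)\le c|G|+5\kappa|\dv u|$. We multiply by $\psi$, integrate by parts and let $\kappa\downarrow0$.
\end{proof}

\begin{Proposition}\label{propBV}
Assume Hypotheses \ref{H1} and \ref{H2}. For all $T,R>0$ there is a constant $c$, depending only on $T$, $R$, $K$ and $\Vert g\Vert_\infty$, such that
\begin{equation}\label{BV}
\sup_{t\in(0,T]}\int_{B_R}|\nabla u_\e(t)|\,dx\le c\,\big(1+|Dg|(B_{R+M_TT+2})\big),\qquad\e\in(0,1).
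\end{equation}
\end{Proposition}

\begin{proof}
First let $g$ be smooth with bounded derivatives. We fix a smooth non-increasing function $\theta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and we take
\[
\psi(t,x)=\theta\big(|x|-R-M_T(T-t)\big),\qquad N(t)=\int_{\R^2}\psi(t)\,\Psi(A(t))\,dx .
\]
Since $|u|\le M_T$, we have $\partial_t\psi+u\cdot\nabla\psi\le0$. By \eqref{classical} and \eqref{coercive},
\[
\e\int_0^T\!\!\int_{\R^2}\Psi(A)\,|\Delta\psi|\,dx\,dt\le c\int_0^T(1+t^{-1/2})\,dt\le c .
\]
Moreover, \eqref{coercive} and an integration by parts give
\begin{equation}\label{byparts}
\int_{\R^2}\psi\,|A|\,dx\le2N(t)-\int_{\R^2}u\cdot\nabla\psi\,dx\le2N(t)+c .
\end{equation}
Hence \eqref{entropy} yields $N(t)\le N(0)+c+c\int_0^tN(s)\,ds$. By Gronwall's lemma and \eqref{byparts} we obtain \eqref{BV}, with the disc $B_{R+M_TT+1}$ on the right.

For general $g$, we apply this to its mollifications. For fixed $\e$, by \eqref{classical} and interior parabolic estimates, a subsequence of the corresponding solutions converges in $C^1_\loc(\Omega)$. The bounds \eqref{classical} allow us to pass to the limit in the Duhamel formula, so that the limit is $u_\e$. This proves \eqref{BV}.
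\end{proof}

Next we estimate the increments in time.

\begin{Lemma}\label{lemTime}
Let $0\le s<t\le s+1$, and suppose that $\int_{B_{R+1}}|\nabla u_\e(\tau)|\,dx\le V$ for $\tau\in(s,t]$. Then
\begin{equation}\label{time}
\Vert u_\e(t)-u_\e(s)\Vert_{L^1(B_R)}\le c\,(1+V)\left(\sqrt{\e(t-s)}+\int_s^t\big(1+\Vert u_\e(\tau)\Vert_\infty\big)\,d\tau\right),
\end{equation}
where $c$ depends only on $R$ and $K$.
\end{Lemma}

\begin{proof}
Let $\rho_\ell$ be a standard mollifier in $x$, at scale $\ell\le1$. For $\tau\in(s,t]$, and by continuity for $\tau=s$, we have $\Vert u(\tau)-\rho_\ell*u(\tau)\Vert_{L^1(B_R)}\le\ell V$. From the equation we get
\[
\Vert\partial_t(\rho_\ell*u)(\tau)\Vert_{L^1(B_R)}\le V\Vert u(\tau)\Vert_\infty+c\,\e\,\ell^{-1}V+c\,\big(1+\Vert u(\tau)\Vert_\infty\big).
\]
It suffices to integrate in $\tau$ and to choose $\ell=\sqrt{\e(t-s)}$.
\end{proof}

\section{Comparison with planar solutions}\label{secComp}

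The following lemma is the basic tool for the identification of the limit.

\begin{Lemma}\label{lemComp}
Let $\delta,\Lambda,R>0$ and $F\ge0$, and let $v:[0,T]\times\R^2\to\R^2$ be a smooth field such that
\[
|v|\le\Lambda,\qquad|\partial_tv+(v\cdot\nabla)v-\delta\Delta v|\le F .
\]
Let $e$ be a unit vector, and let $w_0$ be a Lipschitz function with $|w_0|\le\Lambda$, $\delta|w_0'|\le\Lambda$ and
\[
v(0,x)\cdot e\le w_0(x\cdot e),\qquad x\in Q_R .
\]
Then for all $(t,x)\in[0,T]\times Q_R$
\begin{equation}\label{comp}
v(t,x)\cdot e\le(S^\delta_tw_0)\big(x\cdot e-Ft^2/2\big)+Ft+8\Lambda\exp\left(\frac{(1+\Lambda)^2t+|x|-R}\delta\right).
\end{equation}
\end{Lemma}

\begin{proof}
The function $w(t,y)=(S^\delta_tw_0)(y-Ft^2/2)+Ft$ solves $\partial_tw+w\,\partial_yw=\delta\,\partial_y^2w+F$. We have $w\ge-\Lambda$ and, by \eqref{slope}, $\delta\,\partial_yw\ge-\Lambda-\Lambda^2/2$. We define
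\[
\varphi(t,x):=v(t,x)\cdot e-w(t,x\cdot e).
\]
The gradient of $w(t,x\cdot e)$ is parallel to $e$, so that only the component $v\cdot e$ acts on it. Namely,
\[
(\partial_t+v\cdot\nabla-\delta\Delta)\big[w(t,x\cdot e)\big]=F+\varphi\,\partial_yw(t,x\cdot e).
\]
Therefore $\mathcal P\varphi\le0$ for $t>0$, where
\[
\mathcal P:=\partial_t+v\cdot\nabla-\delta\Delta+\partial_yw(t,x\cdot e).
\]
Now we consider
\[
\beta(t,x):=4\Lambda\exp\left(\frac{(1+\Lambda)^2t-R}\delta\right)\left(\cosh\frac{x_1}\delta+\cosh\frac{x_2}\delta\right).
\]
We have
\[
\delta\,\mathcal P\beta\ge\big((1+\Lambda)^2-\Lambda-1-\Lambda-\Lambda^2/2\big)\beta\ge0 .
\]
Moreover, $\varphi\le0\le\beta$ on $\{0\}\times Q_R$, and $\varphi\le2\Lambda\le\beta$ on $[0,T]\times\partial Q_R$. The coefficient of order zero in $\mathcal P$ is bounded from below, so the maximum principle gives $\varphi\le\beta$ on $[0,T]\times Q_R$. This implies \eqref{comp}.
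\end{proof}

We shall apply the lemma to rescaled viscous solutions, which have the following properties.

\begin{Definition}
A sequence of smooth fields $v_n:[-1,1]\times\R^2\to\R^2$ is {\em asymptotically inviscid} if there exist $\Lambda>0$ and positive sequences $\delta_n\to0$ and $F_n\to0$ such that
\[
|v_n|\le\Lambda,\qquad\delta_n|\nabla v_n|\le\Lambda,\qquad|\partial_tv_n+(v_n\cdot\nabla)v_n-\delta_n\Delta v_n|\le F_n .
\]
\end{Definition}

We first consider the case of a constant limit.

\begin{Proposition}\label{propConst}
Let $\{v_n\}$ be asymptotically inviscid, let $O\subset(-1,1)\times\R^2$ be open and let $\xi\in\R^2$. If $v_n\to\xi$ and $\nabla v_n\to0$ in $L^1_\loc(O)$, then $v_n\to\xi$ locally uniformly in $O$.
\end{Proposition}

\begin{proof}
We fix $(t_0,x_0)\in O$ and, after a translation, we assume $x_0=0$. We choose $R>0$ so small that
\[
[t_0-3\tau,t_0+\tau]\times Q_{2R}\subset O,\qquad\text{where}\quad\tau:=\frac R{8(1+3\Lambda)^2}.
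\]
By Fubini's theorem, there are times $s_n\in[t_0-3\tau,t_0-2\tau]$ such that $v_n(s_n)-\xi\to0$ in $W^{1,1}(Q_{2R})$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-R,R]$ and supported in $[-2R,2R]$. We define
\[
h_n(y):=\chi(y)\max_{|x_2|\le R}|v_n(s_n,y,x_2)-\xi| .
\]
The maximum of a function on an interval is bounded by its mean plus its variation. Hence
\[
\Vert h_n\Vert_{L^1(\R)}\le\int_{Q_{2R}}\left(\frac{|v_n(s_n)-\xi|}{2R}+|\partial_2v_n(s_n)|\right)dx\longrightarrow0 .
\]
For large $n$, the function $w_0=\xi_1+h_n$ satisfies $|w_0|\le3\Lambda$ and $\delta_n|w_0'|\le3\Lambda$. We apply Lemma \ref{lemComp} from the time $s_n$, with $e=(1,0)$ and with $3\Lambda$ in place of $\Lambda$. If $|t-t_0|\le\tau$ and $|x|\le R/4$, then $\tau\le t-s_n\le4\tau$, and \eqref{comp} and \eqref{smoothing} give
\[
(v_n(t,x)-\xi)\cdot e\le\left(2\Vert h_n\Vert_{L^1}/\tau\right)^{1/2}+4\tau F_n+24\Lambda\exp\left(-\frac R{4\delta_n}\right).
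\]
The right-hand side tends to zero. The same argument applies to the directions $(-1,0)$ and $(0,\pm1)$, and the proposition follows.
\end{proof}

Next we consider the case in which the limit is a single jump.

\begin{Proposition}\label{propJump}
Let $\{v_n\}$ be asymptotically inviscid, and suppose that it converges in $L^1_\loc((-1,1)\times\R^2)$ to a function $v$ of the form \eqref{step}, with $u^+\ne u^-$. Assume that $\nabla v_n$ is bounded in $L^1_\loc((-1,1)\times\R^2)$ and tends to zero in $L^1_\loc$ outside the plane $\Pi=\{\nu\cdot z=0\}$. Then \eqref{RH} holds and $(u^+-u^-)\cdot\nu_x\le0$.
\end{Proposition}

\begin{proof}
By Proposition \ref{propConst}, $v_n\to v$ locally uniformly outside $\Pi$. Below we use Lemma \ref{lemComp} with $\Lambda+1$ in place of $\Lambda$. Given a bounded set, we take $R$ so large that the exponential term in \eqref{comp} tends to zero uniformly on it.

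\medskip

{\em Step 1.} We have $\nu_x\ne0$.

{\em Proof of Step 1.} Otherwise we may assume that $v=u^-$ for $t<0$ and $v=u^+$ for $t>0$. We fix a unit vector $e$ and $\eta\in(0,1)$. For large $n$ we have $v_n(-1/2,\cdot)\cdot e\le u^-\cdot e+\eta$ on $Q_R$. Lemma \ref{lemComp}, with $w_0$ constant, gives in the limit $u^+\cdot e\le u^-\cdot e+\eta$. As $e$ and $\eta$ are arbitrary, we get $u^+=u^-$, a contradiction.

\medskip

We can now define
\[
e=\frac{\nu_x}{|\nu_x|},\qquad s=-\frac{\nu_t}{|\nu_x|},\qquad\alpha^\pm=u^\pm\cdot e,
\]
so that $v=u^\pm$ for $\pm(x\cdot e-st)>0$.

\medskip

{\em Step 2.} We have $\alpha^-\ge\alpha^+$, and if the inequality is strict, then $s=(\alpha^-+\alpha^+)/2$.

{\em Proof of Step 2.} For $\eta\in(0,1)$, let $w^\eta_0$ be the continuous function such that
\[
w_0^\eta(y)=\Lambda+\eta\ \text{ for }\ |y|\le\eta,\qquad w^\eta_0(y)=\alpha^\pm+\eta\ \text{ for }\ \pm y\ge2\eta,
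\]
and which is affine on the two remaining intervals. Since $v_n(0,\cdot)$ converges uniformly on $Q_R\cap\{|x\cdot e|\ge\eta\}$, for large $n$ we have $v_n(0,x)\cdot e\le w^\eta_0(x\cdot e)$ on $Q_R$. Thus Lemma \ref{lemComp} gives
\begin{equation}\label{barrier}
v_n(t,x)\cdot e\le(S^{\delta_n}_tw_0^\eta)\big(x\cdot e-F_nt^2/2\big)+o(1),\qquad n\to\infty,
\end{equation}
uniformly on bounded subsets of $(0,1)\times\R^2$. We let first $n\to\infty$ and then $\eta\downarrow0$. By the results recalled in Subsection \ref{ss1D}, we obtain
\[
v(t,x)\cdot e\le(S_tw_0)(x\cdot e)\qquad\text{a.e. in }(0,1)\times\R^2,
\]
where $w_0(y)=\alpha^\pm$ for $\pm y>0$. The scalar equation is invariant under $w(t,y)\mapsto-w(t,-y)$, so the same argument for the direction $-e$ gives the opposite inequality. Therefore $S_tw_0$ is equal to $\alpha^\pm$ for $\pm(y-st)>0$. This excludes a rarefaction wave, and determines $s$ when $\alpha^->\alpha^+$.

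\medskip

{\em Step 3.} If $\alpha^-=\alpha^+=\alpha$, then $s=\alpha$.

{\em Proof of Step 3.} In this case $w_0^\eta-\alpha-\eta$ is non-negative and its integral is at most $8\Lambda\eta$. By \eqref{barrier} and \eqref{smoothing},
\[
v_n(t,x)\cdot e\le\alpha+\eta+4\sqrt{\Lambda\eta/t}+o(1).
\]
The corresponding lower bound holds as well. Since $\eta$ is arbitrary, $v_n\cdot e\to\alpha$ locally uniformly in the whole of $(0,1)\times\R^2$, including the points of $\Pi$.

Let $e'$ be a unit vector orthogonal to $e$, and let $\vartheta_n=v_n\cdot e'$. We have
\[
\left|\partial_t\vartheta_n+\alpha\,\partial_e\vartheta_n+\tfrac12\partial_{e'}(\vartheta_n^2)-\delta_n\Delta\vartheta_n\right|\le|v_n\cdot e-\alpha|\,|\nabla v_n|+F_n ,
\]
and the right-hand side tends to zero in $L^1_\loc((0,1)\times\R^2)$. The limit $\vartheta=v\cdot e'$ depends only on $x\cdot e-st$, so that
\[
0=\partial_t\vartheta+\alpha\,\partial_e\vartheta=(\alpha-s)\,\partial_e\vartheta
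\]
in the sense of distributions. As $u^+\neq u^-$ and $\alpha^+=\alpha^-$, the function $\vartheta$ is not constant. Hence $s=\alpha$.

\medskip

{\em Conclusion.} In all cases $\alpha^+\le\alpha^-$ and $s=(\alpha^-+\alpha^+)/2$. These are the two assertions of the proposition.
\end{proof}

\section{Identification of the limit}\label{secId}

Let $u_k$ be smooth solutions in $\Omega$ of the equation in \eqref{viscous}, with viscosities $\e_k\to0$. Their initial values play no role here. We assume Hypothesis \ref{H2} and we suppose that, for every compact interval $I\subset(0,\infty)$ and every $R>0$,
\begin{equation}\label{standing}
\sup_k\ \sup_{t\in I}\left(\Vert u_k(t)\Vert_\infty+\e_k\Vert\nabla u_k(t)\Vert_\infty+\int_{B_R}|\nabla u_k(t)|\,dx\right)<\infty .
\end{equation}
We also suppose that $u_k\to u$ in $L^1_\loc(\Omega)$.

After passing to a subsequence, the measures $|\nabla u_k|\,dz$ converge locally weakly$^*$ to a Radon measure $\mu$ on $\Omega$, and $|D_xu|\le\mu$. From the equation we have
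\begin{equation}\label{P}
(u_k\cdot\nabla)u_k\longrightarrow P:=f(t,x,u)-\partial_tu
\end{equation}
in the sense of distributions. The left-hand side is bounded in $L^1_\loc(\Omega)$, so $P$ is a measure. In particular $u\in BV_\loc(\Omega)$. We define
\[
\Sigma:=S_u\cup\{z\in\Omega\,:\,\Theta(\mu,z)>0\}.
\]
By (B1), (B2) and (B3), this Borel set is $\sigma$-finite for $\HH^2$.

We first show how the rescalings of $u$ are approximated by those of $u_k$. Let $C_1,C_2,\dots$ be the closed balls with rational center and radius contained in $(-1,1)\times\R^2$.

\begin{Lemma}\label{lemBlow}
Let $z_0=(t_0,x_0)\in\Omega$, let $r_n\in(0,t_0/2)$ tend to zero, and let $\mathcal N_1,\mathcal N_2,\dots$ be infinite subsets of $\mathbb N$. Then there exist $k_n\in\mathcal N_n$ such that the sequence $v_n(z):=u_{k_n}(z_0+r_nz)$ is asymptotically inviscid and, for $j\le n$,
\begin{equation}\label{blow}
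\int_{C_j}|v_n-u^{z_0,r_n}|\,dz\le\frac1n,\qquad\int_{C_j}|\nabla v_n|\,dz\le\frac{\mu(z_0+r_nC_j)}{r_n^2}+\frac1n .
\end{equation}
\end{Lemma}

\begin{proof}
We fix $n$. The sets $z_0+r_nC_j$ are compact, so that
\[
\limsup_{k\to\infty}\int_{C_j}\big|\nabla[u_k(z_0+r_nz)]\big|\,dz=\limsup_{k\to\infty}\frac1{r_n^2}\int_{z_0+r_nC_j}|\nabla u_k|\,dz\le\frac{\mu(z_0+r_nC_j)}{r_n^2}.
\]
Hence, if $k_n\in\mathcal N_n$ is large enough, \eqref{blow} holds and $\delta_n:=\e_{k_n}/r_n\le1/n$. The field $v_n$ solves the Burgers system with viscosity $\delta_n$ and a force of size $O(r_n)$. Finally, $\delta_n\nabla v_n(z)=\e_{k_n}\nabla u_{k_n}(z_0+r_nz)$, so the bounds on $v_n$ and $\delta_n\nabla v_n$ follow from \eqref{standing}.
\end{proof}

\begin{Lemma}\label{lemReg}
For every $z_0\in\Omega\setminus\Sigma$ we have
\[
\lim_{r\downarrow0}\ \limsup_{k\to\infty}\ \sup_{U_r(z_0)}|u_k-\bar u(z_0)|=0 .
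\]
\end{Lemma}

\begin{proof}
If this fails, there exist $\eta>0$ and $r_n\downarrow0$ such that all the sets
\[
\mathcal N_n:=\Big\{k\,:\,\sup_{U_{r_n/2}(z_0)}|u_k-\bar u(z_0)|>\eta\Big\}
\]
are infinite. Let $v_n$ be given by Lemma \ref{lemBlow}. Since $z_0\notin S_u$ and $\Theta(\mu,z_0)=0$, by \eqref{blow} we have $v_n\to\bar u(z_0)$ and $\nabla v_n\to0$ in $L^1_\loc((-1,1)\times\R^2)$. Proposition \ref{propConst} implies that $v_n\to\bar u(z_0)$ uniformly on $U_{1/2}(0)$. This contradicts $k_n\in\mathcal N_n$.
\end{proof}

\begin{Lemma}\label{lemRH}
At $\HH^2$-almost every point of $J_u$, condition \eqref{RH} holds and $(u^+-u^-)\cdot\nu_x\le0$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be one of the surfaces in (B2), and let $\mu'$ be the restriction of $\mu$ to $\Omega\setminus\Gamma$. By (B2) and (B3), at $\HH^2$-almost every $z_0\in J_u\cap\Gamma$ the vector $\nu$ is normal to $\Gamma$ and
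\[
\Theta(\mu,z_0)<\infty,\qquad\Theta(\mu',z_0)=0 .
\]
We fix such a point and a sequence $r_n\downarrow0$, and we take $v_n$ from Lemma \ref{lemBlow}, with $\mathcal N_n=\mathbb N$. By \eqref{blow}, $v_n$ converges in $L^1_\loc$ to the function \eqref{step}, and $\nabla v_n$ is bounded in $L^1_\loc$.

If $C_j$ does not meet the plane $\{\nu\cdot z=0\}$, then $z_0+r_nC_j$ does not meet $\Gamma$ for large $n$, because $\Gamma$ is of class $C^1$. Consequently
\[
r_n^{-2}\mu(z_0+r_nC_j)=r_n^{-2}\mu'(z_0+r_nC_j)\longrightarrow0 .
\]
Thus $\nabla v_n\to0$ in $L^1_\loc$ outside the plane, and Proposition \ref{propJump} applies.
\end{proof}

\begin{Proposition}\label{propId}
The limit $u$ satisfies conditions 2, 3 and 4 of Definition \ref{def}.
\end{Proposition}

\begin{proof}
Only condition 3 remains to be proved. By \eqref{P}, we have to show that the measure
\[
\mathcal R:=D_tu+\sum_{j=1}^2\bar u_jD_ju-f(t,x,u)\,dz=\sum_{j=1}^2\bar u_jD_ju-P
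\]
is zero. On $J_u$, by (B2),
\[
\mathcal R=(\nu_t+\bar u\cdot\nu_x)(u^+-u^-)\,\HH^2,
\]
and this vanishes by Lemma \ref{lemRH}. The set $\Sigma\setminus J_u$ is $\sigma$-finite for $\HH^2$. Hence it is negligible both for the Lebesgue measure and, by (B1), for $|Du|$. The first expression of $\mathcal R$ then shows that $\mathcal R$ vanishes on $\Sigma\setminus J_u$.

On $\Omega\setminus\Sigma$ we use the second expression. We fix $\eta>0$ and $z_0\in\Omega\setminus\Sigma$, and we put $\xi=\bar u(z_0)$. By Lemma \ref{lemReg}, there is a ball $U=U_r(z_0)$ on which $|u_k-\xi|\le\eta$ for all large $k$. Therefore
\[
|(u_k\cdot\nabla)u_k-(\xi\cdot\nabla)u_k|\le\eta\,|\nabla u_k|\qquad\text{on }U,
\]
and in the limit $|P-\sum_j\xi_jD_ju|\le\eta\,\mu$, as measures on $U$. We also have $|\bar u-\xi|\le\eta$ at all points of $U$ where $\bar u$ is defined, so that
\[
\Big|\sum_{j=1}^2(\bar u_j-\xi_j)D_ju\Big|\le\eta\,|D_xu|\le\eta\,\mu\qquad\text{on }U .
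\]
It follows that $|\mathcal R|\le2\eta\,\mu$ on $U$. Countably many of these balls cover $\Omega\setminus\Sigma$, and hence $|\mathcal R|(C\setminus\Sigma)\le2\eta\,\mu(C)$ for every compact set $C\subset\Omega$. We conclude by letting $\eta\downarrow0$.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{teo1} and \ref{teo2}}

We fix $T,R>0$. By \eqref{classical} and Proposition \ref{propBV}, the functions $u_\e(t)$, with $t\in[0,T]$ and $\e\in(0,1)$, lie in a bounded subset of $BV(B_R)$, which is relatively compact in $L^1(B_R)$. By Lemma \ref{lemTime}, they are equicontinuous in $t$. The Arzel\`a--Ascoli theorem and a diagonal argument give the convergent subsequence of Theorem \ref{teo1}.

Any limit $u$ satisfies condition 1 of Definition \ref{def}, and it inherits the bounds on the supremum and on the variation by lower semicontinuity. Moreover, \eqref{classical} and \eqref{BV} imply \eqref{standing} for $u_k=u_{\e_k}$. Hence $u$ is an entropy solution, by Proposition \ref{propId}, and Theorem \ref{teo1} is proved.

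Statement \eqref{uniform} is Lemma \ref{lemReg}. It implies that, for every $\eta>0$, we have $|u-\bar u(z_0)|\le\eta$ almost everywhere in some ball around $z_0$. The same inequality holds for $\bar u$ wherever it is defined in that ball, and Theorem \ref{teo2} follows. \qed

\section{Unbounded initial velocities}

In this section we prove Theorem \ref{teo3}, so that $f=0$. We start from two estimates which do not involve $\Vert g\Vert_\infty$.

\begin{Lemma}\label{lemGlobal}
If $g\in C^\infty_c(\R^2;\R^2)$, then for all $t>0$ and $\e\in(0,1)$
\[
\Vert\nabla u_\e(t)\Vert_{L^1}\le4\Vert\nabla g\Vert_{L^1},\qquad\Vert u_\e(t)\Vert_\infty\le\left(\Vert\nabla g\Vert_{L^1}/t\right)^{1/2}.
\]
\end{Lemma}

\begin{proof}
We use \eqref{entropy} with $G=0$ and $\psi(x)=\theta(|x|-R)$, where $\theta$ is as in the proof of Proposition \ref{propBV}. Since $u_\e\in C([0,\infty);W^{1,1})$, we can let $R\to\infty$, and we get
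\[
\int_{\R^2}\Psi(\nabla u_\e(t))\,dx\le\int_{\R^2}\Psi(\nabla g)\,dx .
\]
The integral of $\dv u_\e(t)$ is zero, so the first estimate follows from \eqref{coercive}.

Next, we fix a unit vector $e$ and we define $w_0(y)=\max_{x\cdot e=y}|g(x)|$. This function is non-negative and Lipschitz continuous. On each line $\{x\cdot e=y\}$ the function $g$ vanishes at both ends, so its variation on the line is at least $2w_0(y)$. Hence $2\Vert w_0\Vert_{L^1}\le\Vert\nabla g\Vert_{L^1}$. We apply Lemma \ref{lemComp} with $\delta=\e$, $F=0$ and $\Lambda$ large enough, and we let $R\to\infty$. Together with \eqref{smoothing}, this gives
\[
u_\e(t,x)\cdot e\le(S^\e_tw_0)(x\cdot e)\le\left(\Vert\nabla g\Vert_{L^1}/t\right)^{1/2}.
\]
Since $e$ is arbitrary, the second estimate follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{teo3}}

We choose $g_k\in C_c^\infty(\R^2;\R^2)$ such that $g_k\to g$ in $L^1$ and $\Vert\nabla g_k\Vert_{L^1}\to|Dg|(\R^2)$. Let $u_k$ be the solution of \eqref{viscous} with initial value $g_k$ and viscosity $\e_k\to0$.

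By Lemma \ref{lemGlobal}, we have $\Vert\nabla u_k(t)\Vert_{L^1}\le c$ and $\Vert u_k(t)\Vert_\infty\le c\,t^{-1/2}$, with $c$ independent of $k$ and $t$. As $t^{-1/2}$ is integrable near zero, \eqref{time} shows that the sequence is equicontinuous from $[0,T]$ to $L^1(B_R)$, for all $T,R>0$. Hence a subsequence converges in every space $C([0,T];L^1(B_R))$ to a function $u$ with $u(0)=g$. This function satisfies \eqref{global}, by lower semicontinuity.

Finally, for any $\tau>0$ we apply \eqref{classical} from the initial time $\tau/2$, when the $u_k$ are uniformly bounded. This shows that $\e_k\Vert\nabla u_k(t)\Vert_\infty$ is bounded uniformly in $k$ and $t\in[\tau,T]$. Thus \eqref{standing} holds, and by Proposition \ref{propId} the limit $u$ is an entropy solution. \qed

\end{document}
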